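# A one-page proof of the Anevski–Fougères limit theorem for monotone rearrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anevski and Fougères found the pointwise limit law of the monotone rearrangement of an estimator. We give a short, self-contained proof. The event that the rearranged estimator lies below a given level reduces to an inequality for one bounded occupation time, and the moments of that occupation time converge by Fubini's theorem. The proof needs only finite-dimensional convergence and no tail assumption on the limit process. For kernel estimators, the same idea replaces the maximal inequalities of the original paper by Chebyshev's inequality. It also removes a moment assumption and reveals a boundary term.

## 1. Statement and background

Write $\lambda$ for Lebesgue measure and $\Rightarrow$ for convergence in law. Let $f$ be continuous on a bounded interval $I$. Its decreasing rearrangement at an interior point $t$ is

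$$
T_If(t)=\inf\big\{u\in\mathbb R:\ \lambda\{s\in I:f(s)>u\}\le t-\inf I\big\}. \tag{1}
$$

In [2] the infimum is over $u\in f(I)$. This gives the same value. Indeed, the infimum $u_*$ in (1) is attained, and both $\{f\le u_*\}$ and $\{f\ge u_*\}$ have positive measure, so $u_*\in f(I)$.

For unbounded $I$ we follow [2, §2.2]: $T_If(t)$ is the common value of $T_{I'}f(t)$ over all sufficiently large bounded intervals $I'\subset I$. If there is no common value, assign any value. Below, this happens only with vanishing probability. Put $T=T_{\mathbb R}$.

### The Anevski–Fougères theorem

Let $x_n=x_{b,n}+v_n$ be a random continuous function on an interval $J$, estimating a function $x$, with $x_{b,n}$ deterministic. Let $t_0$ be an interior point of $J$ and let $d_n\downarrow0$. The main theorem of [2], Theorem 4, has two hypotheses.

**Assumption 1.** The functions $x_{b,n}$ are monotone, and $d_n^{-1}(x_{b,n}(t_0+d_ns)-x(t_0))\to As+\Delta$ locally uniformly, with $A<0$. Moreover $d_n^{-1}v_n(t_0+d_n\,\cdot)\Rightarrow\tilde v\ne0$ in $C(\mathbb R)$.

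**Assumption 2.** For every compact interval $I_0$ and every $\delta>0$ there are $c,M>0$, with $I_0\subset[-c,c]$, such that the probability of each of the events

$$
\Big\{\inf_{(-c,\,\sup I_0)}z_n\ge-M\ge\sup_{(c,\infty)}z_n\Big\},\qquad
\Big\{\inf_{(-\infty,-c)}z_n\ge M\ge\sup_{(\inf I_0,\,c)}z_n\Big\}
$$

has lower limit greater than $1-\delta$. This is required both for $z_n(s)=d_n^{-1}(x_n(t_0+d_ns)-x(t_0))$ and for the limit process $As+\Delta+\tilde v(s)$.

The conclusion is

$$
d_n^{-1}\big(T_Jx_n(t_0)-x(t_0)\big)\ \Rightarrow\ T[A\cdot+\tilde v](0)+\Delta. \tag{2}
$$

### The version proved here

For $c,M>0$, let $G(c,M)$ be the class of continuous functions $f$, defined on an interval containing $[-c,c]$, that satisfy the following on their domain:

$$
f\ge M\ \text{ on }(-\infty,-c),\quad f\ge-M\ \text{ on }(-c,0),\quad f\le M\ \text{ on }(0,c),\quad f\le-M\ \text{ on }(c,\infty).
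$$

**Theorem 1.** *Let $x_n$ be random continuous functions on an interval $J$ with interior point $t_0$. Let $\theta\in\mathbb R$, $a_n>0$ and $d_n\downarrow0$, and put*

$$
y_n(s)=\frac{x_n(t_0+d_ns)-\theta}{a_n},\qquad s\in J_n=\frac{J-t_0}{d_n}.
$$

*Assume:*

- **(H1)** *The finite-dimensional distributions of $y_n$ converge to those of a continuous process $y$ on $\mathbb R$.*
- **(H2)** *For each $\delta>0$ there are $c,M>0$ with $\liminf_nP(y_n\in G(c,M))\ge1-\delta$.*

*Then $Ty(0)$ exists almost surely, and*

$$
Z_n:=\frac{T_Jx_n(t_0)-\theta}{a_n}\ \Rightarrow\ Ty(0).
$$

Theorem 1 contains (2). Take $a_n=d_n$ and $\theta=x(t_0)$. Assumption 1 gives (H1) with $y(s)=As+\Delta+\tilde v(s)$. Assumption 2 for $y_n$, with $I_0=[-1,1]$ and $\delta/2$, gives (H2). Finally, $T(f+\Delta)=Tf+\Delta$ by (1).

### Previous work and what is new

The rearrangement is classical [12], and Fougères [10] used it for density estimation. The limit law (2) is due to Anevski and Fougères [2]. Their work is still the general reference: see Dette, Kroll and Volgushev [7], who treat the different case of a flat target. The linearization methods of [5, 8] apply in other regimes and do not give the nonlinear limit (2). I know of no other proof of (2). Theorem numbers and all comparisons below refer to the arXiv version of [2].

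The proof in [2] follows the scheme of [3, 13] and first builds a theory of the operator $T$. It uses transformation rules (Lemmas 2 and 3), a contraction theorem (Theorem 1), a truncation theorem (Theorem 2), and extensions of these to the line and to random functions (Corollary 1 and Lemma 4). The main difficulty is the truncation theorem. Its proof constructs a point where two rearrangements meet and then propagates their equality.

The present proof works at one fixed level and uses none of those results. Its contributions are as follows.

1. The truncation argument is replaced by inspection of a single inequality, (3) below.
2. Weak convergence in function space is not used. Tightness, Assumption 2 for the limit, and the monotonicity and linearity of the drift all drop out of the hypotheses.
3. In the applications, a pointwise variance bound replaces the appendix of [2] on maximal inequalities. This is done in Section 3, which is not needed for Theorem 1.

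The ingredients have precedents. Localization goes back to Prakasa Rao [13]. Studying a monotone estimator through its inverse is Groeneboom's switching idea [11]; see also [9]. Comparing a level set with a half-line, as in (3), is the idea behind the rearrangement on the line studied by Alberti [1]. That finite-dimensional convergence suffices for bounded integral functionals is classical; see [6].

## 2. Proof of Theorem 1

Define the occupation time

$$
L_c(f,u)=\lambda\{s\in[-c,c]:f(s)>u\}.
$$

**Lemma 1.** *If $f\in G(c,M)$ has domain $I$, then $T_If(0)$ exists and equals $T_{[-c,c]}f(0)$. For every $u\in\mathbb R$,*

$$
T_If(0)\le u\iff L_c(f,u)\le c.
$$

*Proof.* First let $I$ be bounded. Since $u\mapsto\lambda\{f>u\}$ is non-increasing and right-continuous, $T_If(0)\le u$ is equivalent to $\lambda\{f>u\}\le-\inf I$. Subtracting $\lambda\{s<0:f(s)>u\}$ from both sides turns this into

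$$
\lambda\{s\in I:\ s>0,\ f(s)>u\}\ \le\ \lambda\{s\in I:\ s<0,\ f(s)\le u\}. \tag{3}
$$

- If $u\ge M$, the left set is empty, so (3) holds.
- If $u<-M$, the right set is empty. The left set has positive measure because $f(0)\ge-M>u$. So (3) fails.
- If $-M\le u<M$, both sets lie in $[-c,c]$.

In each case (3) holds for $I$ exactly when it holds for $[-c,c]$, that is, when $L_c(f,u)\le c$. For unbounded $I$, apply this to every bounded subinterval containing $[-c,c]$. ∎

**Lemma 2.** *Assume (H1) and fix $c>0$. For all but countably many $u$,*

$$
L_c(y_n,u)\Rightarrow L_c(y,u)\qquad\text{and}\qquad P(L_c(y,u)=c)=0.
$$

*Proof.* The finite measure $B\mapsto\int_{-c}^cP(y(s)\in B)\,ds$ has at most countably many atoms. If $u$ is not one of them, then $P(y(s)=u)=0$ for almost every $s\in[-c,c]$. By Fubini's theorem, (H1) and bounded convergence, for each integer $m\ge1$,

$$
E\,L_c(y_n,u)^m=\int_{[-c,c]^m}P\big(y_n(s_1)>u,\dots,y_n(s_m)>u\big)\,ds\ \longrightarrow\ E\,L_c(y,u)^m.
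$$

All these occupation times lie in $[0,2c]$, so convergence of moments gives convergence in law.

A continuous path that takes a value $\le u$ and a value $>u'>u$ spends positive time in $(u,u')$. Hence

$$
u\mapsto L_c(y,u)\ \text{ takes each value in }(0,2c)\text{ at most once.} \tag{4}
$$

The events $\{L_c(y,u)=c\}$, $u\in\mathbb R$, are therefore disjoint, and at most countably many have positive probability. ∎

*Proof of Theorem 1.* A change of variables in (1) gives $Z_n=T_{J_n}y_n(0)$. Fix $\delta>0$ and take $c,M$ from (H2).

At any finite set of points, the inequalities defining $G(c,M)$ form a closed condition. By (H1) and the portmanteau theorem, $y$ satisfies this condition with probability at least $1-\delta$. Let the finite set increase to $\mathbb Q$. Continuity of $y$ gives $P(y\in G(c,M))\ge1-\delta$. Since $\delta$ is arbitrary, Lemma 1 shows that $Ty(0)$ exists and is finite almost surely.

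By Lemma 2, $P(L_c(y_n,u)\le c)\to P(L_c(y,u)\le c)$ for all but countably many $u$. For these $u$, Lemma 1 applied to $y_n$ and to $y$ gives

$$
\limsup_n\big|P(Z_n\le u)-P(Ty(0)\le u)\big|\le2\delta.
$$

Take $\delta=1/2,1/3,\dots$. The distribution functions then converge outside a countable set, so $Z_n\Rightarrow Ty(0)$. ∎

**Remarks.**

(a) If one keeps the functional convergence of Assumption 1, even Lemma 2 can be skipped. The value $T_{[-c,c]}f(0)$ is the median of $f$ on $[-c,c]$. It changes by at most $\varepsilon$ when $f$ changes uniformly by at most $\varepsilon$. The continuous mapping theorem then gives the convergence used in the last paragraph of the proof.

(b) On a half-line $I=[a,\infty)$ one may instead define $T_I$ directly by (1), as in [12]. The proof of Lemma 1 is unchanged, because the quantity subtracted there is finite. So Theorem 1 holds for this definition too.

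## 3. Kernel estimators without maximal inequalities

Theorems 5 and 6 of [2] concern kernel estimators, and the appendix of that paper is devoted to Assumption 2 for them. But (3) involves only the measure of the set where the estimator is on the wrong side of a level. The expectation of that measure is an integral of one-point probabilities, so no supremum needs to be estimated.

### Setting

Let $k$ be a Lipschitz probability density on $\mathbb R$ with support $[-1,1]$. Let $K$ be its distribution function, which is strictly increasing on $[-1,1]$. Put $\mu=\int vk(v)\,dv$ and $k_h=h^{-1}k(\cdot/h)$. The target $x$ is non-increasing and $C^1$ near an interior point $t_0$ of its domain. Write $\theta=x(t_0)$ and assume $A=x'(t_0)<0$. We consider the two models of [2].

**(D) Density estimation.** The stationary sequence $X_i$ has marginal density $x$ on $(0,\infty)$. It is independent, or $\phi$-mixing with $\sum_j\phi(j)^{1/2}<\infty$. With $h=an^{-1/3}$, $a>0$, and $J=\mathbb R$, put

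$$
x_n(t)=\frac1n\sum_{i=1}^nk_h(t-X_i),\qquad \hat x_n(t)=\inf\{u\ge0:\lambda\{x_n>u\}\le t\}.
$$

Let $Q_n$ be the centred empirical distribution function and $\gamma=\theta^{1/2}a^{-3/2}$. Note that $\theta>0$ because $A<0$.

**(R) Regression.** Here $x$ is continuous on $J=[0,1]$ and $Y_i=x(i/n)+\epsilon_i$. The errors are stationary and centred, and $\sigma_j=\|\epsilon_1+\dots+\epsilon_j\|_2$ is finite and regularly varying with positive index. Let $\bar Y_n$ interpolate the points $(i/n,Y_i)$ linearly, and put

$$
x_n(t)=\int_{1/n}^1k_h(t-z)\bar Y_n(z)\,dz,\qquad \hat x_n=T_{[0,1]}x_n,\qquad Q_n(t)=\int_{1/n}^t(\bar Y_n-E\bar Y_n).
$$

The bandwidth satisfies $h\to0$, $nh\to\infty$ and $\sigma_{\lfloor nh\rfloor}/(nh^2)\to\gamma\in(0,\infty)$.

In both models we use the same invariance principle as [2]:

**(I)** The processes $W_n(s)=h^{-2}(Q_n(t_0+hs)-Q_n(t_0))$ converge in law to $\gamma W$, uniformly on compact sets. Here $W$ is continuous with stationary increments, and $EW(s)^2=|s|^{2\beta}$ for some $\beta\in(0,1)$.

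This is known in every case covered by Theorems 5 and 6 of [2].

In (D), it holds with $W$ a two-sided Brownian motion for independent data. It also holds in the mixing case if the joint densities $f_j$ of $(X_1,X_{1+j})$ satisfy $\sum_j\sup|f_j(s,t)-x(s)x(t)|<\infty$, with the supremum over a fixed neighbourhood of $(t_0,t_0)$. See [3, Theorems 7 and 8].

In (R), put $\Lambda(r)=(1-|r|)_+$ and $S(r)=\sum_{1\le i\le r}\epsilon_i$. Then

$$
W_n(s)=\frac1{nh^2}\int\Lambda(r)\big[S(nt_0+nhs-r)-S(nt_0-r)\big]\,dr.
$$

So (I) follows from the invariance principle for partial sums. That principle and the regular variation of $\sigma_j$ hold in the following cases; see [3, §3, (32)–(37)].

- The errors have finite variance and positive long-run variance. They are independent, or $\phi$-mixing with $\sum\phi(j)^{1/2}<\infty$, or $\alpha$-mixing with four moments and $\sum\alpha(j)^{1/2-\eta}<\infty$ for some $\eta>0$. Then $W$ is Brownian motion.
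- The errors are a square-integrable function, of Hermite rank $r$, of a stationary standard Gaussian sequence whose covariance is regularly varying with index $-d$, where $0<rd<1$. Then $W$ is the Hermite process with $\beta=1-rd/2$.

**Theorem 2.** *In model (D) or (R), assume (I) and put $V(s)=\gamma\int k'(v)W(s-v)\,dv$. Then*

$$
h^{-1}\big(\hat x_n(t_0)-\theta\big)\ \Rightarrow\ T[A\cdot+V](0)+A(b-\mu).
$$

*In (D), $b=K^{-1}(\theta/x(0+))$, with $b=-1$ if $x(0+)=\infty$. In (R),*

$$
b=\lambda\{s\in(0,1):x(0)K(s)\le\theta\}-\lambda\{s\in(0,1):x(1)(1-K(-s))>\theta\}.
$$

*Proof.* Put $e_n=Ex_n$ and $y_n(s)=h^{-1}(x_n(t_0+hs)-\theta)$. Constants $C$ do not depend on $n$, $t$ or $c$.

**Step 1: the local limit.** Differentiability of $x$ at $t_0$ and integration by parts give

$$
h^{-1}(e_n(t_0+hs)-\theta)\to A(s-\mu),\qquad h^{-1}(x_n-e_n)(t_0+hs)=\int k'(v)W_n(s-v)\,dv.
$$

Thus (H1) holds with $y(s)=A(s-\mu)+V(s)$.

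The process $V$ is stationary because $\int k'=0$. Also $E\sup_{[0,1]}|V|\le C\int_{-1}^2E|W(s)|\,ds<\infty$. By the Borel–Cantelli lemma, $V(s)=o(|s|)$ almost surely, so $y(s)\to\mp\infty$ as $s\to\pm\infty$.

It follows that, for each $u$, $L_c(y,u)-c$ is constant for large $c$. Call this value $H(u)$. It also follows that almost every path $y(b+\cdot)$ lies in some $G(c,M)$: choose first $M$ and then $c$ large. By Lemma 1, $Ty(b)=T_{[-c,c]}y(b)$ for large $c$, and so

$$
Ty(b)\le u\iff H(u)\le b. \tag{5}
$$

By (4), the events $\{H(u)=b\}$ are disjoint. All but countably many are therefore null.

**Step 2: a variance bound.** Put $w_n=e_n$ in (D) and $w_n=1$ in (R). In both cases $\int_Jw_n=1$, and for large $n$ the $w_n$ are uniformly bounded on a fixed neighbourhood of $t_0$. We claim that

$$
\operatorname{Var}x_n(t)\le Ch^2w_n(t),\qquad t\in J. \tag{6}
$$

In (D), use the inequality $|\operatorname{Cov}(g(X_1),g(X_{1+j}))|\le2\phi(j)^{1/2}Eg(X_1)^2$ from [4, §20, Lemma 1]. It gives

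$$
\operatorname{Var}x_n(t)\le Cn^{-1}Ek_h(t-X_1)^2\le C(nh)^{-1}e_n(t),
$$

which is (6) because $nh^3$ is constant.

In (R), we have $x_n(t)-e_n(t)=\sum_ip_i\epsilon_i$ with $p_i=\int_{1/n}^1k_h(t-z)\Lambda(nz-i)\,dz$. The weights vanish outside a block of at most $5nh$ consecutive indices. They satisfy $|p_i|\le C/(nh)$ for all $i$, and $|p_{i+1}-p_i|\le C/(nh)^2$ for $2\le i\le n-2$. Their total variation is thus at most $C/(nh)$. Summation by parts, the triangle inequality and regular variation give

$$
\|x_n(t)-e_n(t)\|_2\le\frac C{nh}\max_{j\le5nh}\sigma_j\le Ch.
$$

**Step 3: the level set.** Fix $u$. For large $n$, the inequality $h^{-1}(\hat x_n(t_0)-\theta)\le u$ is equivalent to $H_n\le0$, where

$$
H_n=\frac1h\int_J\big(\mathbf 1\{x_n(t)>\theta+hu\}-\mathbf 1\{0<t<t_0\}\big)\,dt.
$$

Fix a large $c$ and split $J$ into three parts.

*The centre*, $|t-t_0|\le ch$, contributes exactly $L_c(y_n,u)-c$.

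*The boundary* consists of the points of $J$ within $2h$ of $0$ and, in (R), within $2h$ of $1$. For fixed $s$, we have $e_n(hs)\to x(0+)K(s)$, with the convention $\infty\cdot0=0$. By (6), $x_n(hs)$ has the same limit in probability. This includes an infinite limit, since then $\operatorname{Var}x_n(hs)/e_n(hs)^2\to0$. Likewise, in (R), $x_n(1-hs)\to x(1)(1-K(-s))$ in probability.

Each of these limits equals $\theta$ for at most one $s$ in the relevant range. By Fubini's theorem and bounded convergence, the boundary contribution converges in $L^1$. In (D) its limit is

$$
\int_{-2}^2\big(\mathbf 1\{x(0+)K(s)>\theta\}-\mathbf 1\{s>0\}\big)\,ds=-b.
$$

In (R), where $x(0)>\theta>x(1)$, its limit is

$$
\int_0^2\big(\mathbf 1\{x(0)K(s)>\theta\}-1+\mathbf 1\{x(1)(1-K(-s))>\theta\}\big)\,ds=-b.
$$

*The rest.* In (D), points $t<-2h$ contribute nothing, since $x_n(t)=0<\theta+hu$. At every other remaining point, $e_n(t)$ is an average of values of $x$ on $[t-2h,t+2h]$.

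Put $\rho(t)=\min(|t-t_0|,1)$. Since $x$ is non-increasing and $A<0$, there is $\kappa>0$ such that

$$
\operatorname{sgn}(t_0-z)\,(x(z)-\theta)\ge\kappa\rho(z)
$$

throughout the domain of $x$. If $c\ge\max(4,4|u|/\kappa)$ and $ch\le1$, then at the points under consideration

$$
\operatorname{sgn}(t_0-t)\,(e_n(t)-\theta-hu)\ \ge\ \tfrac12\kappa\rho(t)-h|u|\ \ge\ \tfrac14\kappa\rho(t).
$$

The integrand therefore vanishes unless $|x_n(t)-e_n(t)|\ge\kappa\rho(t)/4$. By Chebyshev's inequality and (6), the expected absolute contribution of this part is at most

$$
Ch\int_{t\in J,\ |t-t_0|>ch}\frac{w_n(t)}{\rho(t)^2}\,dt\ \le\ C\Big(\frac1c+h\Big).
$$

**Step 4: conclusion.** For large $c$, Step 3 gives

$$
\limsup_nE\big|H_n+b-(L_c(y_n,u)-c)\big|\le C/c.
$$

Outside a countable set of $u$, Lemma 2 holds for every positive integer $c$, and $P(H(u)=b)=0$. Fix such a $u$. Test against bounded Lipschitz functions, and let $n\to\infty$ and then $c\to\infty$. This gives $H_n\Rightarrow H(u)-b$. By (5),

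$$
P\big(h^{-1}(\hat x_n(t_0)-\theta)\le u\big)\ \to\ P(Ty(b)\le u).
$$

Finally, $Ty(b)=T[y(b+\cdot)](0)$, and by stationarity $y(b+\cdot)$ has the law of $A\cdot+V+A(b-\mu)$. ∎

### Comparison with the original applications

Theorem 2 needs no moment of $X_1$, whereas [2, Theorem 6] assumes five.

It also corrects the additive constant, which Theorems 5 and 6 of the arXiv version of [2] give as $A\mu$. With the kernel convention used there, the local bias is $-A\mu$. The further term $Ab$ comes from the boundary. An uncorrected kernel estimator can lie on the wrong side of $\theta$ on a boundary set of length of order $h$. Then Assumption 2 fails, and sorting displaces the graph near $t_0$ by an amount of order $h$, which is the scale of the limit law.

For example, take a symmetric kernel and $x(t)=e^{-t}$ in (D). Then $\mu=0$, while $b=K^{-1}(e^{-t_0})$ is nonzero unless $t_0=\log2$. Restricting $x_n$ to $[0,\infty)$ before sorting does not remove the effect: the same proof then gives $\max(b,0)$ in place of $b$.

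This correction concerns only the applications. The general theorem (2) holds as stated, by Section 2.
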